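# Angle of Marginal Stability and Tilting Angle: Exact Statics of Close-Packed Frictional Grains

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine when a close-packed pile of rigid grains with Coulomb friction can stand on a flat floor. No stress distribution or constitutive law is assumed. For large piles we obtain the angle of marginal stability $\theta_{MS}$ and the tilting angle $\theta_T$ in closed form, with and without rotation of the grains. Below these angles we construct equilibrium forces, and above them we prove that none exist. The estimate $\tan\theta_{MS}=3\mu$ of Lee and Herrmann is the limit in which only the floor has friction. We also solve the pyramid of rolling cylinders for every height. The friction it needs rises from $2-\sqrt3$ for three cylinders to $1/\sqrt3$. The solution covers both discs and long ridges of spheres.

## 1. Introduction

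A heap of grains keeps a finite slope, and usually survives a small tilt of its support. Static friction is central to both facts, but it is hard to treat analytically. Coulomb's law is an inequality, so it leaves the contact forces undetermined. To show that a pile must fall, one has to exclude every choice of these forces.

Lee and Herrmann$^1$ reproduced both facts in simulations of non-rotating discs, using the contact law of Cundall and Strack.$^2$ For a theory, they applied the Coulomb criterion at the floor to the forces in an ordered packing, and found $\tan\theta_{MS}=3\mu$. They presented this as a first approximation. They left open whether its disagreement with their data came from the stress field or from a failure of $\theta_{MS}=\theta_R+\theta_T$, where $\theta_R$ is the angle of repose.

The forces in ordered piles are well understood when the grains are frictionless.$^{3-6}$ With friction, Rowe$^7$ found the limiting stress ratio of uniformly loaded regular arrays. For whole piles with friction and torque balance, the exact thresholds known to us concern three cylinders,$^{8,9}$ five spheres$^{10}$ and six cylinders.$^{11}$ Larger piles have been treated numerically.$^8$ Other theories of the angle use the geometry of a single surface grain,$^{12}$ fit simulations,$^{13}$ or take a continuum yield law as input.$^{14,15}$

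In this paper we solve the close-packed pile with friction at every contact. Let $\mu=\tan\phi$ be the friction between grains, $\mu_w$ the friction with the floor, and $k=\sqrt3\tan(30^\circ-\phi)$. For discs we find

$$
\cot\theta_{MS}=\frac{k}{3\mu_w}\quad\text{(no rotation)},\qquad
\cot\theta_{MS}=\frac{k}{3\mu_w}+\frac{1-k}{\sqrt3}\quad\text{(rotation)},
$$

until the angle reaches the lattice slope of $60^\circ$. We also find $\theta_T$, and the two friction thresholds of the $60^\circ$ pyramid of any size. The method is that of limit analysis,$^{16}$ in which a force field is matched with a collapse mechanism. Here both are built on the grains themselves.

## 2. Description of the model

The grains are rigid discs of unit radius and equal weight. Their centers are at $(x,2bz)$, where $x$ and $z$ are integers with $x+z$ even, $z$ increases downward, and $b=\sqrt3/2$. The row $z=n$ lies on the floor. A *pile* is a finite set of grains in which every grain above the floor row has both of its lower neighbors.

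Put $\tau=1/(2b)$. For a slope $\theta$ and a tilt $\beta\ge0$ of the floor toward positive $x$, define

$$
t=\tau\tan\theta,\qquad g=\tan\beta/\tau,\qquad m=\mu_w/\tau .
$$

The pile of slope $\theta$ consists of the sites with $t|x|\le z\le n$, where $0<t\le1$. The weight of a grain is the vector $(\tau g,1)$.

There are three kinds of contact.

- At an inclined contact the upper grain exerts $(\pm\tau h,v)$ on the lower one. The sign is $+$ if the lower grain has the larger $x$ (type A), and $-$ otherwise (type B). We call $h$ the thrust.
- At a horizontal contact the grain with smaller $x$ exerts $(H,T)$ on its neighbor.
- The floor exerts $(-f,-N)$ on a grain.

Coulomb's law reads

$$
kv\le h\le Kv,\qquad |T|\le\mu H,\qquad |f|\le\mu_wN, \tag{1}
$$

where $k<1<K$ are the roots $\kappa$ of

$$
(1-\kappa)^2=4\sin^2\!\phi\,(1+\tau^2\kappa^2). \tag{2}
$$

For discs this is the $k$ given above. Unless stated otherwise, $0<\mu<1/\sqrt3$, so that $0<k<1$.

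We count a torque as positive if it rolls a grain toward positive $x$. An A contact exerts the torque $(h-v)/2$ on each of its grains, a B contact $-(h-v)/2$, a horizontal contact $-T$, and the floor $f$.

A pile *stands* if there are forces obeying (1) which balance every grain. With rotation, the torques must balance too. Without rotation, as in Ref. 1, they are ignored. Standing is necessary for a pile of rigid grains to remain at rest, however it was prepared.

Consider a grain above the floor row with no forces at its horizontal contacts. Label its upper B, upper A, lower A and lower B contacts by 1, 2, 3, 4. For $g=0$ its forces and torques balance if, for some number $s$,

$$
h_2-h_1=h_3-h_4=v_3-v_1-\tfrac12=v_2-v_4+\tfrac12=s. \tag{3}
$$

Number the floor grains $i=1,\dots,I$ in order of decreasing $x$. Let $(P_i,W_i)$ and $Q_i$ be the force and torque on grain $i$ due to its weight and its upper contacts. Let $(H_i,T_i)$ belong to the contact between $i$ and $i+1$. Then

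$$
f_i=P_i+H_i-H_{i-1},\qquad N_i=W_i+T_i-T_{i-1},\qquad f_i+Q_i=T_i+T_{i-1}. \tag{4}
$$

The last equation is dropped without rotation. We always have $T_0=T_I=0$, and for a free pile also $H_0=H_I=0$. A rolling floor grain loaded only through its A contact needs $h=\rho v$ and $f=\mu_*v$ when $g=0$, where

$$
\rho=\frac b{1+b}<\frac12,\qquad \mu_*=\tau\rho=\frac1{2(1+b)}.
$$

By (2), $k\le\rho$ is equivalent to $\mu\ge\mu_*$.

The same equations with $b=\sqrt2/2$ describe an infinite ridge of spheres stacked in square layers, with forces periodic along the ridge direction $y$. To see this, average the forces over the translations and reflections in $y$. Convexity preserves Coulomb's law. The $y$ force and two of the torques then balance by symmetry, and the contacts along $y$ cancel. The inclined contacts form mirror pairs, with normals $(\pm\frac12,\pm\frac12,b)$. The resultant of a pair ranges over the projection of a friction cone on the $xz$ plane. The plane spanned by $(\tau\kappa,0,1)$ and the $y$ axis is tangent to the cone of an A contact exactly when (2) holds, which gives (1). Conversely, each planar solution lifts to a symmetric spatial one. The derivations below hold for both values of $b$.

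## 3. Obtaining the two angles

A large pile should not be called unstable because a few grains at its toes need support. We therefore allow *chocks*, namely inward forces $H_0,H_I\ge0$ on the two end grains. Let $F_n$ be the infimum of $\max(H_0,H_I)$ over all equilibria, with $F_n=\infty$ if there are none. We call $(\theta,\beta)$ *stable* if $F_n$ stays bounded as $n\to\infty$. The angle $\theta_{MS}$ is the supremum of the stable slopes at $\beta=0$, and $\theta_T$ is the supremum of the stable tilts at a given slope. Sections 4 and 5 show when the chocks can be replaced by a bounded number of extra grains.

Put $r=k$ without rotation and $r=1$ with rotation.

**Result 1.** *Let $0<t<1$ and $0<m<r$, and define*

$$
E=(g+kt)(r-m)-m(r-g)(1-t). \tag{5}
$$

*If $E<0$, then $F_n$ stays bounded. If $E>0$, then $F_n\ge cn^2$ for some $c>0$ and all large $n$. Consequently*

$$
\cot\theta_{MS}=\frac{\tau^2k}{\mu_w}+\tau\Big(1-\frac kr\Big), \tag{6}
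$$

*and for $\theta<\theta_{MS}$*

$$
\tan\theta_T=\mu_w\,\frac{1-\tan\theta/\tan\theta_{MS}}{1-\mu_w\tan\theta/r}. \tag{7}
$$

The support needed thus jumps from a bounded force to a finite fraction of the total weight. Equations (6) and (7) follow from the form $E=g(r-mt)+t[kr+m(r-k)]-mr$. More friction never hurts, and the critical $t$ tends to 1 as $m\to r$ or $k\to0$. So for $m\ge r$, or for $\mu\ge1/\sqrt3$, every $t<1$ is stable on a level floor with $\mu_w>0$.

We first treat $E>0$. Take any equilibrium with chock forces at most $F\le n^2$. The sum of $v$ between two consecutive rows is the weight above them, so it is $O(n^2)$. The same holds for $\sum N_i$ and $\sum|f_i|$. Now cut the pile between two consecutive values of $x$. Every contact across the cut pushes the two parts apart, and the sum of these horizontal forces is at most $\sum|f_i|+F$. Summing over rows and cuts and using (1), the magnitudes of all contact forces add up to $O(n^3)$.

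Write $\mathbf c$ for a contact force with its $x$ component divided by $\tau$, and $\mathbf e$ for the lattice step from the grain exerting it to the other grain. For A, B and horizontal contacts, $\mathbf e$ is $(1,1)$, $(-1,1)$ and $(2,0)$. The torque on either grain is $\mathbf c\cdot\mathbf e^\perp/2$, where $\mathbf e^\perp=(e_z,-e_x)$. At every contact,

$$
(e_x\mp e_z)\;\mathbf c\cdot(1,\pm k)\ge0, \tag{8}
$$

because the left side is $0$, $2(h-kv)$ or $2(H/\tau\pm kT)$.

Multiply the force balance of each grain by a vector $\mathbf u$, and its torque balance by a number $-\omega$. For bounded $\mathbf u$, the sum over grains gives

$$
\sum_{\rm grains}(g,1)\cdot\mathbf u=-\sum_{\rm contacts}\mathbf c\cdot(\Delta\mathbf u-\bar\omega\,\mathbf e^\perp)+\sum_{\rm floor}\big[(f/\tau,N)\cdot\mathbf u+\omega f\big]+O(F). \tag{9}
$$

Here $\Delta\mathbf u$ is the difference across a contact and $\bar\omega$ is the mean over its two grains.

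Let $\chi$ be a smooth nondecreasing step from 0 to 1 at the origin, stretched to width $n^{2/3}$. With $\lambda=k/r$ and $\gamma=(k+m)/(r-m)$, choose

$$
\mathbf u=\chi(x-z)\,(1,k)+\gamma\,\chi\big(x-n+\lambda(z-n)\big)\,(1,-r).
$$

In this motion a wedge sinks and drives the toe outward. Without rotation take $\omega=0$. With rotation take $\omega=(1+k)\gamma\,\chi'(x-n+k(z-n))$, and note that

$$
(e_x+ke_z)(1,-1)-(1+k)\mathbf e^\perp=(e_x-e_z)(1,k).
$$

In both cases $\Delta\mathbf u-\bar\omega\mathbf e^\perp$ is a nonnegative combination of the vectors $(e_x\mp e_z)(1,\pm k)$, up to a Taylor remainder $O(n^{-4/3})$. By (8), the contact term of (9) is at most $O(n^{5/3})$.

On the floor, $\mathbf u=\chi(x-n)(1+\gamma,k-\gamma r)$. Hence

$$
(f/\tau,N)\cdot\mathbf u\le\chi N\,[(1+\gamma)m+k-\gamma r]=0,
$$

while $\sum\omega f=O(n^{4/3})$.

The two steps cut off triangles with the common base $L=n(1/t-1)$ and heights $tL/(1-t)$ and $tL/(1+\lambda t)$. There is one grain per area 2. Up to $O(n^{5/3})$, the left side of (9) is therefore

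$$
\frac{tL^2}4\left[\frac{g+k}{1-t}-\gamma\,\frac{r-g}{1+\lambda t}\right]
=\frac{tL^2(1+\lambda)\,E}{4(1-t)(1+\lambda t)(r-m)}.
$$

For $E>0$ this forces $F\ge cn^2$. A bounded number of extra grains at the toes does not affect the argument. The field $\mathbf u$ serves only to combine the equations of equilibrium, so no flow rule has been assumed.

## 4. Piles without rotation

Now let $E<0$. By (5), this implies $g<m<r$. The two lattice lines running upward from a point of the wedge $z\ge t|x|$ reach its surface after rising by

$$
\ell_\pm=\min\left\{\frac{z-tx}{1\mp t},\ \frac{z+tx}{1\pm t}\right\}.
$$

We set $\ell_\pm=0$ outside the wedge. Inside it, $\ell_+/\ell_-$ lies between $(1-t)/(1+t)$ and its inverse.

Take $r=k$ and split the weight as $(g,1)=p(k,1)+q(-k,1)$, with $p,q=(1\pm g/k)/2>0$. Pass the first part of each weight down through the A contacts, and the second through the B contacts. Every grain above the floor row is then balanced, and $h=kv$ at every inclined contact. The floor grains receive

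$$
P/\tau=k(p\ell_+-q\ell_-)+O(1),\qquad W=p\ell_++q\ell_-+O(1).
$$

The ratio of the leading terms is at most $(g+kt)/(1+gt/k)$ in magnitude, and this is less than $m$ exactly when $E<0$. So $f_i=P_i$ is allowed for all but a bounded number of grains near the toes. For those take $f_i=0$. With all $T_i=0$, eq. (4) makes $H_i-H_0$ bounded, and a bounded $H_0$ makes every $H_i\ge0$. This proves Result 1 without rotation.

Here the chocks can always be removed. Each extra grain on the floor can supply an inward force up to at least $\mu_w-\tan\beta>0$. A row of bounded length at each toe thus gives a free pile.

For discs, these free piles are limits of rest states of the Hertzian model of Ref. 1. Carry out the construction with slightly smaller friction coefficients, so that every nonzero force is strictly inside its cone. Keep the masses and the force vectors fixed, and place the grains one at a time, row by row. A new grain has at most three earlier contacts, counting the floor. At each of them we require the overlap to be $(F_\perp/k_n)^{2/3}$, where $k_n$ is the stiffness and $F_\perp$ is the component of the force along the actual normal $\mathbf n$.

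The gradients of the overlaps with respect to the position and radius of the new grain are the vectors $(\mathbf n,1)$. They are independent, since three points on a circle are not collinear (compare Ref. 17). For large $k_n$ the implicit function theorem gives a solution, with positions and radii changed by $O(k_n^{-2/3})$ at fixed $n$. Stretching each shear spring to supply the tangential component then yields an exact rest state.

## 5. Piles with rotation

The forces of Section 4 do not balance the torques. For $r=1$ and $E<0$ we first find a continuum stress, then transfer it to the contacts, and finally balance the floor row.

Write a symmetric stress as $\sigma=(X,S,Y)$, with equilibrium $\partial_xX+\partial_zS=g$ and $\partial_xS+\partial_zY=1$. We associate with it the contact forces

$$
(h,v)=\tfrac12(X\pm S,\ Y\pm S), \tag{10}
$$

with $+$ for A and $-$ for B. Fix $m'$ slightly less than $m$. Call $\sigma$ *good* if both forces satisfy $kv\le h\le v$, and $|S|\le m'Y$. Good stresses form a convex cone.

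Let $U_\lambda=(\lambda^2,\lambda,1)$. For $k\le\kappa\le1$ and $-\kappa<g'<1$, the linear field

$$
\sigma[g',\kappa]=\frac{z-tx}{1+\kappa}\left(\frac{\kappa+g'}{1-t}\,U_1+\frac{1-g'}{1+\kappa t}\,U_{-\kappa}\right) \tag{11}
$$

is in equilibrium with the weight $(g',1)$ and vanishes on the face $z=tx$. It is the analogue of Rankine's state.$^{14}$ Its B force is $\frac12(Y-S)(\kappa,1)$, with $Y-S>0$ below the face. Its A force is the B force plus $S(1,1)$, and

$$
\frac S{Y-S}=\frac{g'+\kappa t}{(1-g')(1-t)}.
$$

For the downhill face take $\sigma_+=\sigma[g,k]$. The last ratio is then less than $m/(1-m)$ because $E<0$, so $\sigma_+$ is good.

For the uphill face let $\sigma_-$ be the mirror image of $\sigma[-g,\kappa]$, where $\kappa$ is the median of $k$, $g/t$ and 1. Note that $\kappa>g$. If $\kappa=k$, the ratio is nonnegative and no larger than before. If $\kappa=g/t$, then $S=0$. If $\kappa=1$, both forces have $h=v\ge0$, and $|S|/Y=(g-t)/(1-gt)\le g<m$. So $\sigma_-$ is good as well.

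We join the two fields by a linear core, as is done for elastoplastic wedges.$^{18}$ They can be written as

$$
\sigma_\pm=(z\mp tx)\left(\frac{U_g}{1\mp gt}+c_\pm U_{\pm1/t}\right).
$$

Indeed, the first term carries the weight, so the remainder must be uniaxial along the face. Both $c_\pm$ are positive. To see this, apply to (11), written in this form, the linear functional $U_\lambda\mapsto(\lambda-1)(\lambda+\kappa)$. It vanishes on (11), is negative on $U_{g'}$, and is positive on $U_{1/t}$. Subtraction gives

$$
\sigma_+-\sigma_-=\int(\lambda z-x)\,U_\lambda\,d\nu(\lambda),
$$

where $\nu$ has the positive masses $tc_+$, $2t/(1-g^2t^2)$ and $tc_-$ at $\lambda=1/t$, $g$ and $-1/t$.

The integrand is cubic in $\lambda$. We may therefore replace $\nu$ by its two-point Gauss quadrature, with weights $w_1,w_2$ and nodes $1/t>\lambda_1>\lambda_2>-1/t$. Define $\sigma=\sigma_+$ for $x\ge\lambda_1z$, $\sigma=\sigma_-$ for $x\le\lambda_2z$, and

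$$
\sigma=\sigma_+-w_1(\lambda_1z-x)U_{\lambda_1}
$$

in between. The subtracted term is divergence free, so $\sigma$ is continuous and in equilibrium. In the core it is linear, and good on both bounding rays, hence good throughout. Moreover $Y\ge c\,(z-t|x|)$ for some $c>0$. We extend $\sigma$ by zero outside the wedge.

We next transfer $\sigma$ to the contacts. Start from the frictionless forces, obtained by putting $k=1$ in Section 4. They have $h=v$ and exert no torque. Up to $O(1)$ they are the forces (10) of

$$
\sigma^0=\tfrac12(1+g)\,\ell_+U_1+\tfrac12(1-g)\,\ell_-U_{-1}.
$$

The difference $\sigma-\sigma^0$ is Lipschitz and divergence free in the whole plane, and vanishes outside the wedge. So it equals $(\Phi_{zz},-\Phi_{xz},\Phi_{xx})$ for an Airy function $\Phi$ which has bounded third derivatives and vanishes outside the wedge.

Lower this wedge by a large constant $D$. From now on, the constants in $O(\cdot)$ are independent of $n$ and $D$. The inclined contacts form a unit square grid, whose squares are alternately grains and voids. On this grid we use a discrete Airy function (compare Ref. 19). At the contact between the sites $(x_1,z_1)$ and $(x_2,z_2)$, set

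$$
\psi=\tfrac14\big[\Phi(x_1,z_1-D)+\Phi(x_2,z_2-D)\big].
$$

Add the second differences $(\Delta_{zz}\psi,\Delta_{xx}\psi)$ to $(h,v)$.

The mixed difference of $\psi$ around a void is zero, because each adjacent grain enters twice with opposite signs. The added forces therefore satisfy (3) without the terms $\frac12$, with $-s$ equal to the mixed difference around the grain. Thus force and torque balance are preserved *exactly*. The added forces vanish farther than 2 from the lowered wedge, so for large $D$ they involve only grains of the pile.

If $\Phi$ is quadratic, then $\psi=\Phi/2+\text{const}\pm\Phi_{xz}/8$, with $+$ on A contacts and $-$ on B contacts. Its second differences are then $\frac12(\Phi_{zz}\mp\Phi_{xz},\Phi_{xx}\mp\Phi_{xz})$, in agreement with (10). By Taylor's theorem, the total force in general is

$$
(h,v)=\tfrac12(X\pm S,\,Y\pm S)\big|_{(x,z-D)}+p_\pm(1,1)+O(1), \tag{12}
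$$

where $p_\pm=\frac12(1\pm g)[\ell_\pm(x,z)-\ell_\pm(x,z-D)]=O(D)$.

Within any fixed distance of the lowered wedge, $p_\pm\ge(1-g)D/4-O(1)$. The vector $(1,1)$ is strictly inside the friction cone, so for large $D$ this term absorbs the error in (12). Elsewhere $h=v$ exactly. Hence all inclined contacts obey (1).

It remains to solve (4). Let $S_i,Y_i$ be the lowered stress at floor grain $i$. In and near the lowered wedge, (12) gives

$$
P_i=\tau S_i+O(D),\qquad Q_i=O(1),\qquad W_i\ge Y_i+(1-g)D/2-O(1).
$$

Elsewhere $P_i=O(D)$, $Q_i=0$ and $W_i\ge1$. The idea is to use spare floor friction to compress the floor row, so that friction within the row can stop it from rolling.

Put $\delta_i=\min(i,I-i)$ and $Z_i=\min\{Z,\max(\delta_i-J,0)\}$, with constants $Z$ and $J$ to be chosen. For a real number $i_*\in[I/4,3I/4]$, let $\zeta_i$ be the median of $-Z_i$, $i_*-i$ and $Z_i$. It changes by at most 1 per grain. Set

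$$
T_i=\tfrac12(\tau S_i+\zeta_i),
$$

and let (4) define $f_i$, $N_i$ and $H_i-H_0$. Then

$$
f_i=\tau S_i+\zeta_i+O(1),\qquad N_i=W_i+O(1),
$$

$$
|H_i-H_{i-1}-\zeta_i|\le C_1D,\qquad |T_i|\le C_2\delta_i,
$$

with constants independent of $Z$ and $J$.

Fix $D$ large and put $Z=4C_1D+C_2/\mu$. Then take $J$ so large that $\tau(m-m')Y_i\ge Z$ whenever $\delta_i\ge J-1$. In and near the lowered wedge,

$$
|f_i|\le\mu_wY_i+O(1)\le\mu_wN_i.
$$

Elsewhere $f_i=0$ and $N_i=W_i$. So the floor contacts obey (1).

For large $n$, $\sum\zeta_i$ is asymptotic to $-ZI/2$ at $i_*=I/4$, and to $ZI/2$ at $i_*=3I/4$. The other contributions to $H_I-H_0$ total at most $ZI/4$ in magnitude. By continuity, some $i_*$ gives $H_I=H_0$. With boundedly many exceptions, $\zeta_i=Z$ before $i_*$ and $\zeta_i=-Z$ after it. Summing from either end gives

$$
H_i\ge H_0+(Z-C_1D)\,\delta_i-C_3,
$$

with $C_3\ge0$ independent of $n$. Any $H_0\ge C_3$ now ensures $|T_i|\le\mu H_i$. This completes the proof of Result 1.

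On a level floor, *the chocks can be replaced by a bounded number of grains whenever $\mu>\mu_*$ and $\mu_w>\mu_*/3$.* Extend the floor row at each toe, and put one grain on top of the outermost two. That grain has $v=\frac12$ and a common thrust $h$ at its two contacts. Number the new floor grains from the outer end. With $h=\rho/2$ and all $H_i=T_i=0$, they are in equilibrium and their loaded contacts obey (1) strictly.

Now set $T_1=\epsilon$ and $H_1=\epsilon/\mu$, and change $h$ by $O(\epsilon)$ so that grain 1 stays balanced. The remaining equations (4) reduce to $H_2-T_2=2\epsilon$, and $H_i-T_i=H_{i-1}+T_{i-1}$ for $i\ge3$. They are solved by

$$
H_i=a_{i+1}+a_i,\qquad T_i=a_{i+1}-a_i,\qquad a_2=\epsilon .
$$

Let $a_i$ rise in steps of at most $\mu\epsilon$ to half the required chock force, and then stay constant. Then $|T_i|\le\mu H_i$, and the floor forces change only by $O(\epsilon)$. A fixed small $\epsilon$ gives the replacement. The next section shows that $\mu\ge\mu_*$ and $\mu_w\ge\mu_*/3$ are necessary.

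## 6. Pile with the steepest slope

We turn to the full pyramid, $t=1$, with rolling grains on a level floor and no chocks. Define

$$
d_1=k/2,\qquad d_{j+1}=k(1-d_j),\qquad s_j=d_1+\dots+d_j,
$$

so that

$$
s_j=\frac{kj}{1+k}-\frac{k(1-k)\,[1-(-k)^j]}{2(1+k)^2}.
$$

**Result 2.** *Let $0<\mu\le1/\sqrt3$ and $n\ge1$. The pyramid of $n+1$ rows stands if and only if*

$$
s_n\le\rho\,(\tfrac12+s_{n-1}) \tag{13a}
$$

*and*

$$
\mu_w\ge\mu_*\,\frac{1+2s_{n-1}}{3+2s_{n-1}}. \tag{13b}
$$

We prove necessity for any free pile with more than one row. Call the floor grain of largest $x$ which supports another grain the *corner*. For this argument, let $n$ be the number of grains above it on its line of A contacts. These grains have no upper or horizontal neighbor on their outer side. Floor grains beyond the corner transmit no force, since (4) gives successively $H_i=T_i$, and $\mu<1$.

Number the grains of the line $j=0,\dots,n$ from the top. Let $(h_j,v_j)$ act at the upper A contact of grain $j$, with $h_0=v_0=0$. Let $(h',v')$ and $(H,T)$ act at its lower B contact and its inner horizontal contact. For $j<n$ put $u_j=v_{j+1}-\frac12$, so that $u_{-1}=-\frac12$. The moments about the B contact and the two force balances give

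$$
u_j=h_j+bH-T/2,\qquad h_{j+1}=h_j+h'+2bH,\qquad v'=1+T+u_{j-1}-u_j. \tag{14}
$$

At the corner, (4) gives $(\tau+\frac12)h_n-\frac12v_n=T-H\le0$, that is, $h_n\le\rho v_n$.

If $k>\rho$, this forces $h_n=0$. The second equation of (14) and condition (1) then make all forces on the line vanish, which is impossible. Hence $k\le\rho<\frac12$.

Put $u_n=h_n$. Since $|T|\le\mu H$ and $\mu<b$, we have $u_j\ge h_j$ and $bH+(\frac12+k)T\ge0$. With $h'\ge kv'$, eq. (14) yields

$$
u_{j+1}\ge(1-k)u_j+ku_{j-1}+k .
$$

The $s_j$ obey this with equality if $s_{-1}=-\frac12$ and $s_0=0$. By induction $y_j=u_j-s_j\ge0$, and so $y_n\ge(1-k)y_{n-1}\ge\rho y_{n-1}$. The corner inequality $u_n\le\rho(\frac12+u_{n-1})$ now gives (13a).

Eliminating $h_n$ from (4) at the corner gives

$$
(1+b)f=\tfrac12v_n+T+bH=\tfrac12(N-1)+\tfrac12T+bH.
$$

Thus $f\ge\mu_*v_n$ and $N\le1+f/\mu_*$, whence $f/N\ge\mu_*v_n/(1+v_n)$. Since $v_n\ge\frac12+s_{n-1}$, this proves (13b). In particular, every such pile needs $\mu\ge\mu_*$ and $\mu_w\ge\mu_*/3$.

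For sufficiency, assume (13). The recursion preserves the interval $[k/2,k-k^2/2]$, so $k/2\le d_j\le k$, and $d_j\ge k-k^2$ for $j\ge2$. Condition (13a) reads

$$
(1-\rho)s_{n-1}+d_n\le\rho/2. \tag{15}
$$

It implies $k\le\rho$ and $s_n\le b/2<0.44$.

We use mirror-symmetric forces, and none at the horizontal contacts. Let $(i,j)$ denote the grain at $x=j\ge0$, $z=j+2i$. At its lower B contact, for $j\ge1$, put

$$
h^B_{ij}=d_{j+2i+1}+ik,\qquad v^B_{ij}=1-d_j+i(1-k).
$$

At its lower A contact, for $j\ge0$, put $h^A_{0j}=s_{j+1}$ and $v^A_{0j}=\frac12+s_j$, and for $i\ge1$

$$
h^A_{ij}=d_{j+2i+1}+(i+j)k,\qquad v^A_{ij}=\tfrac12+kj+v^B_{i-1,j+1}.
$$

Substitution verifies (3), with $s=s_j$ for $i=0$ and $s=kj$ for $i\ge1$. Since $k<\frac12$, every contact has $h\le v$ and $v\ge\frac12+i(1-k)$. Also

$$
h^B_{ij}-kv^B_{ij}=d_{j+2i+1}-d_{j+1}+ik^2\ge0,\qquad h^A_{ij}-kv^A_{ij}\ge d_{j+2i+1}-k/2\ge0 .
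$$

Only the floor row is left. A floor grain on the axis is balanced by symmetry. The floor grain $(i,j)$, with $j=n-2i\ge1$, is balanced if the thrusts at its A and B contacts differ by $\rho V_i$. Here $V_i$ is the difference of their vertical forces:

$$
V_0=\tfrac12+s_{n-1}<0.94,\qquad V_i=\tfrac12+k(j-1)+d_{j+1}-d_j\quad(i\ge1).
$$

The floor friction is then $f=\mu_*V_i$. To achieve this, add a thrust $\eta_i$ to both lower contacts of the grain $(i,j-1)$, which preserves (3). We need

$$
\eta_0=\rho V_0-s_n,\qquad \eta_i-\eta_{i-1}=\rho V_i-kj .
$$

By (13a), $\eta_0\ge0$. An index $i\ge1$ occurs only for $n\ge3$. In that case $k/2+(n-1)k(1-k)\le s_n<0.44$ gives $k<\frac14$ and $kj\le k(n-2)<0.6$. Hence $0<V_i<1.1$. Using (15) and the lower bounds on $d_j$,

$$
\rho V_i-kj\ \ge\ \frac\rho2-(1-\rho)k(n-2)-\rho k(1+k)\ \ge\ k\Big[(1-\rho)\big(\tfrac32-(n-2)k\big)-(1+\rho)k\Big]\ \ge\ 0 .
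$$

So all $\eta_i\ge0$, and $h\ge kv$ persists.

At each modified grain off the axis, the inner thrust is at most the outer one. By induction, its new thrusts are at most $\rho(V_0+\dots+V_i)\le\frac12+0.55\,i\le v$. The same bound holds on the axis. So $h\le v$ persists too.

Finally, the corner has $f/N=\mu_*V_0/(1+V_0)$, which is at most $\mu_w$ by (13b). The other floor grains off the axis have $N\ge V_i+\frac52$, so that $f/N<\mu_*/3\le\mu_w$. This proves Result 2.

## 7. Dependence on the parameters

On a sufficiently rough floor, equality in (13a) defines a critical friction $\mu_c(n)$. For two rows of cylinders we recover the known values$^8$ $\mu=2-\sqrt3$ and $\mu_w=(2-\sqrt3)/3$. For three rows, $k^2-(3-\rho)k+\rho=0$ gives $\mu_c\approx0.434$. Four rows need $\mu_c\approx0.473$.

For large $n$, equality in (15) gives $k=b/(2n)+O(n^{-2})$. By (2),

$$
\mu_c(n)=\frac1{\sqrt3}-\frac{2b}{3\sqrt3\,n}+O(n^{-2}).
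$$

For cylinders the correction is $-1/(3n)$. Thus for both cylinders and ridges of spheres, the pyramid has a maximum height exactly when $\mu<1/\sqrt3$. This height diverges as $(1/\sqrt3-\mu)^{-1}$. For $\mu\ge1/\sqrt3$, pyramids of every height stand as soon as $\mu_w\ge\mu_*/3$.

We now compare Result 1 with Ref. 1. For discs with $\mu\to0$, eq. (6) becomes $\tan\theta_{MS}=3\mu_w$. The earlier formula therefore accounts for the friction of the floor alone. For non-rotating discs with $\mu_w=\mu<2-\sqrt3$, the exact relation is

$$
\tan\theta_{MS}=3\mu\;\frac{1+\mu/\sqrt3}{1-\sqrt3\,\mu}.
$$

The formulas give the following angles for discs with $\mu_w=\mu$.

| $\mu$ | $\tan^{-1}3\mu$ | no rotation | rotation |
|---|---|---|---|
| 0.1 | 16.7° | 21.0° | 20.1° (chocks needed) |
| 0.2 | 31.0° | 45.7° | 39.4° (chocks needed) |
| 0.3 | 42.0° | 60° | 51.5° |
| 0.4 | 50.2° | 60° | 57.3° |

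For free piles of rolling discs the dependence is discontinuous. Below $\mu=2-\sqrt3$ not even a second row can stand. Just above it, there are free piles of any size at every slope below $48.4^\circ$.

Equation (7) shows that every pile with $\theta<\theta_{MS}$ has a positive tilting angle, which vanishes linearly at $\theta_{MS}$. It also shows that $\theta+\theta_T$ is in general *not* $\theta_{MS}$. For non-rotating discs with $\mu=\mu_w=0.2$ and $\theta=18^\circ$, close to the angle of repose in Ref. 1, we get $\theta_T=8.7^\circ$. The sum is $26.7^\circ$, against $\theta_{MS}=45.7^\circ$. Tilting inclines the floor as well as the surface, and so uses up floor friction faster than steepening does. In the ordered packing the addition rule fails even when the forces are treated exactly.

These results concern the close-packed lattice with its rows parallel to the floor. They bound the angles that any preparation of such a pile can reach, and they show that equilibria exist up to the bounds. They do not say which equilibrium an avalanche selects, so $\theta_R$ itself is not determined here. The exact angles of disordered packings also remain open.

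## References

1. J. Lee and H. J. Herrmann, J. Phys. A **26**, 373 (1993); cond-mat/9211016.
2. P. A. Cundall and O. D. L. Strack, Géotechnique **29**, 47 (1979).
3. D. H. Trollope, *The systematic arching theory applied to the stability analysis of embankments*, Proc. 4th Int. Conf. Soil Mech. Found. Eng., London (1957).
4. K. Liffman, D. Y. C. Chan and B. D. Hughes, Powder Technol. **72**, 255 (1992); D. C. Hong, Phys. Rev. E **47**, 760 (1993).
5. S. Luding, Phys. Rev. E **55**, 4720 (1997).
6. G. Oron and H. J. Herrmann, cond-mat/9707243 and cond-mat/9810178.
7. P. W. Rowe, Proc. R. Soc. A **269**, 500 (1962).
8. R. Krechetnikov and A. Zelnikov, *Physics of a granular pile*, arXiv:2405.10958.
9. R. Suzuki *et al.*, *Anomalous enhancement of yield strength due to static friction*, arXiv:2511.06807.
10. J. J. Cogliati, *Pebble bed pebble motion: simulation and applications*, arXiv:1103.6082, Sec. 5.1.
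11. For three and six close-packed logs, see Rev. Bras. Ensino Fís., scielo.br/j/rbef/a/yq7QfBqPFH67YwMf3zHWVXD.
12. R. Albert, I. Albert, D. Hornbaker, P. Schiffer and A.-L. Barabási, Phys. Rev. E **56**, R6271 (1997).
13. F. Elekes and E. J. R. Parteli, Proc. Natl. Acad. Sci. USA **118**, e2107965118 (2021).
14. W. J. M. Rankine, Phil. Trans. R. Soc. **147**, 9 (1857).
15. F. A. Dahlen, J. Geophys. Res. **89**, 10125 (1984).
16. D. C. Drucker and W. Prager, Q. Appl. Math. **10**, 157 (1952).
17. R. Connelly, S. J. Gortler and L. Theran, Proc. R. Soc. A **475**, 20180773 (2019).
18. A. F. Samsioe, Géotechnique **5**, 200 (1955); F. Cantelaube and J. D. Goddard, in *Powders and Grains 97*, Balkema, Rotterdam (1997).
19. R. C. Ball and R. Blumenfeld, Phys. Rev. Lett. **88**, 115505 (2002).
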